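# The sharp range for the maximal triangle operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bilinear maximal operator over equilateral triangles in $\mathbb R^d$, $d\ge3$, maps $L^{p_1}\times L^{p_2}$ to $L^r$ if and only if $1/r=1/p_1+1/p_2$ and $p_1,p_2>d/(d-1)$. The same holds for every nondegenerate triangle whose angles at the two input vertices are not right angles.

## 1. Introduction

Let $d\geq3$, let $u,v\in\mathbb R^d$ be linearly independent, and set
$$T_t(f,g)(x)=\int_{SO(d)}f(x+tOu)\,g(x+tOv)\,dO,\qquad \mathcal T(f,g)=\sup_{t>0}|T_t(f,g)|.$$
Write $p_d=d/(d-1)$. By Stein's theorem [St], the spherical maximal operator $\mathcal S$ is bounded on $L^p$ for $p>p_d$.

**Previous results.**

* Palsson and Sovine [PS1] introduced $\mathcal T$ for the equilateral triangle. They showed that $p_1,p_2>p_d$ is necessary and that $1/p_1+1/p_2<1/p_d$ is sufficient. This left half of the square of possible exponents open.
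* Cook, Lyall and Magyar [CLM] proved boundedness, for any nondegenerate triangle, when $p_1,p_2>\frac m{m-1}p_d$ and $2\le m\le d/2$ is an integer. Sparse bounds appear in [PS2].
* For the local operator with $1\le t\le2$, Borges, Foster and Ou [BFO] proved Sobolev smoothing estimates for $d\geq6$. Iosevich, Palsson and Pham [IPP] recently improved these and obtained new $L^p$-improving bounds for $d\ge5$.

None of these results reaches the corner $p_1=p_2=p_d$ in any dimension. We obtain the whole square.

**Theorem.** *Let $d\ge3$, and suppose that $u\cdot(u-v)\ne0$ and $v\cdot(u-v)\ne0$. Let $1\le p_1,p_2\le\infty$ and $0<r\le\infty$. Then*
$$\|\mathcal T(f,g)\|_r\le C\|f\|_{p_1}\|g\|_{p_2}$$
*holds if and only if $1/r=1/p_1+1/p_2$ and $p_1,p_2>d/(d-1)$.*

The hypothesis holds whenever $|u|=|v|$, so the theorem settles the problem of [PS1] in every dimension $d\geq3$. In $\mathbb R^3$ with $p_1=p_2=p$, for example, the results quoted above require $p>3$, whereas the sharp condition is $p>3/2$. We make no claim for $d=2$, or for triangles with a right angle at $u$ or $v$.

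**Method.** The starting point is an idea of Bhojak, Choudhary, Shrivastava and Shuin [BCSS] for the bilinear spherical maximal function. They slice the average, following Jeong and Lee [JL], and then apply Hölder's inequality with intermediate exponents in the slicing variable. This replaces a supremum over radii by an integral norm over radii.

We slice at an input vertex of the triangle and apply Cauchy–Schwarz. One factor is a spherical average. The other has a strong $L^2$ bound after integration over centres and radii. Doing this at both input vertices and taking the better bound pointwise gives a sharp $L^{3/2}\times L^{3/2}$ estimate for localized inputs. Three orthogonality arguments then remove the localization. Hölder's inequality is used in a different way in [CLM], and [IPP] also view the operator from all three vertices.

## 2. Preliminaries

Put $(\ell_1,\ell_2,\ell_3)=(|u|^2,|v|^2,|u-v|^2)$ and $s=t^2\in[1,4]$. Fix $c_0\in(0,1)$ with the following property. Whenever $|x-y|^2,|x-z|^2,|y-z|^2$ are within $100c_0$ of $\ell_1s,\ell_2s,\ell_3s$, the triangle $xyz$ is uniformly nondegenerate, and its angles at $y$ and $z$ are bounded away from $\pi/2$. Let $c_1>0$ be sufficiently small in terms of $c_0,d,u,v$.

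Fix a small $\epsilon>0$ and an integer $M$ much larger than $d/\epsilon$. Implicit constants may depend on these data. The dyadic number $\Lambda\geq1$ will denote the largest frequency, and $X\lessapprox Y$ means $X\lesssim\Lambda^{C\epsilon}Y$ with $C=C(d)$. An error of size $O(\Lambda^{C(d)-\epsilon M})$ times the norms of the inputs is called *negligible*. We take $M$ so large that such errors are absorbed in all our estimates. In Sections 3 and 4, the inputs are bounded Borel functions supported in a ball of fixed radius.

For $L\ge1$, an *$L$-bump* is a smooth function $k$ supported in $[-10c_0/L,10c_0/L]$ with $|k^{(n)}|\le C_nL^{n+1}$ for all $n$. It is *narrow* if it is supported in $[-c_0/L,c_0/L]$. It is *oscillating* if its moments of order less than $M$ vanish, or equivalently if $k=L^{-M}\tilde k^{(M)}$ for an $L$-bump $\tilde k$. Each of these properties passes from $k$ to $L^{-1}k'$.

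Fix a real $\phi\in C_c^\infty(-c_0/4,c_0/4)$ with integral $1$ and vanishing moments of orders $1,\dots,M$. Put $\phi_L=L\phi(L\,\cdot)$ and $\psi_L=\phi_L-\phi_{L/2}$. Then $\psi_L$ is a narrow oscillating $L$-bump. Define
$$[k_1,k_2,k_3]_\gamma(f,g)(x,s)=\iint f(y)g(z)e^{i\gamma|y-z|^2}k_1(|x-y|^2-\ell_1s)\,k_2(|x-z|^2-\ell_2s)\,k_3(|y-z|^2-\ell_3s)\,dy\,dz,$$
omitting the subscript when $\gamma=0$.

If $|y-z|\sim1$ and $I_1,I_2$ are intervals of length $O(\delta)$ in a bounded set, then
$$|\{x:|x-y|^2\in I_1,\ |x-z|^2\in I_2\}|\lesssim\delta^2.\tag{2.1}$$
Indeed, the set lies in a slab of width $O(\delta)$ perpendicular to $y-z$, and its cross-sections have measure $O(\delta)$.

**Lemma 1.** *Let $(i,j,l)$ be a permutation of $(1,2,3)$, let $o\in\mathbb R^d$, and let $|q-\ell_is|\le10c_0$. Let $m\in L^1(\mathbb R)$ be supported within $10c_0$ of $\ell_js$, and let $k$ be an $L$-bump. Suppose that $k$ is oscillating or that $\operatorname{diam}\operatorname{supp}h\lesssim1/L$. Then*
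$$\int_{S^{d-1}}\Big|\int h(w)\,m(|w-o|^2)\,k(|o+\sqrt q\,\omega-w|^2-\ell_ls)\,dw\Big|^2d\omega\lesssim L^{2-d}\|m\|_1\int|h(w)|^2|m(|w-o|^2)|\,dw.$$

*Proof.* Write $w=o+\sqrt{q'}\omega'$ and apply Cauchy–Schwarz with respect to $|m(q')|\,dq'$. It suffices to show that the operator on $L^2(S^{d-1})$ with kernel
$$\kappa(\omega\cdot\omega')=k(q+q'-2\sqrt{qq'}\,\omega\cdot\omega'-\ell_ls)$$
has norm $O(L^{-(d-2)/2})$ on the relevant functions. The function $\kappa$ is supported in an interval of length $O(1/L)$ inside a fixed compact subset of $(-1,1)$.

For functions supported in a cap of radius $O(1/L)$, Schur's test applies with constants $O(L^{2-d})$ and $O(1)$.

Now let $k$ be oscillating. By the Funk–Hecke formula, the eigenvalues are $c\int\kappa(\rho)P_n(\rho)(1-\rho^2)^{(d-3)/2}d\rho$, where $P_n$ is the Gegenbauer polynomial of index $(d-2)/2$ normalized by $P_n(1)=1$. On compact subsets of $(-1,1)$,
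$$|P_n^{(N)}|\lesssim_N(1+n)^{N-(d-2)/2}$$
by [Sz, §4.7 and Theorem 8.21.8]. Hence the eigenvalues are bounded by a constant times
$$(1+n)^{-(d-2)/2}\min\{1,(1+n)/L\}^M\le L^{-(d-2)/2}.\qquad\square$$

Fix $\varphi\in C_c^\infty(\mathbb R^n)$ supported in $|w|\le c_1$, with integral $1$ and vanishing moments of orders $1,\dots,M$. Given $L$, let $h^\xi$ be the convolution of $h$ with $e^{i\xi\cdot w}L^n\varphi(Lw)$.

**Lemma 2.** *(a) With the supremum taken over the $c_1/L$-neighbourhood of $\operatorname{supp}h$,*
$$\Big|\int(h-h^\xi)(w)\,e^{-i\xi\cdot w}a(w)\,dw\Big|\lesssim L^{-M}\|h\|_1\sup|\nabla^Ma|.$$
*(b) If the points $\xi_j$ are $L/N$-separated, with $N\geq1$, then*
$$\Big(\sum_j\|h^{\xi_j}\|_{3/2}^3\Big)^{1/3}\lesssim N^{n/3}\|h\|_{3/2}.$$
*Both statements remain true if $h$ has an additional variable on which the convolution does not act.*

*Proof.* Part (a) follows from Taylor's formula. For (b), the map $h\mapsto(h^{\xi_j})_j$ has norm $O(1)$ from $L^1$ to $\ell^\infty(L^1)$. By Plancherel it has norm $O(N^{n/2})$ from $L^2$ to $\ell^2(L^2)$. Apply the Riesz–Thorin theorem for mixed norms. $\square$

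## 3. The main estimate

**Proposition 3.** *Let $1\le B\le A\le\Lambda\le AB$ be dyadic, and let $\Lambda^{1-\epsilon}\le|\gamma|\le\Lambda^{1+\epsilon}$. Let $k_1,k_3$ be narrow $A$-bumps and $k_2$ a narrow $B$-bump. Assume that*

1. *$k_1$ is oscillating or $A^2\le2\Lambda$;*
2. *$k_2$ is oscillating or $AB\le2\Lambda$.*

*Then $U=[k_1,k_2,k_3]_\gamma$ satisfies*
$$\Big\|\sup_{1\le s\le4}|U(f,g)|\Big\|_1\lessapprox A\Lambda^{-d/3}\|f\|_{3/2}\|g\|_{3/2}.\tag{3.1}$$

Introduce the lengths
$$\delta_1=c_1B/\Lambda,\qquad\delta_3=c_1A/\Lambda,\qquad\delta_2=\min(\delta_3,c_1B/A).$$
They satisfy $\delta_1\le\delta_2\le\delta_3\le c_1$, as well as $1/A\lesssim\delta_1$ and $1/B\lesssim\delta_3$. Put
$$\|F\|_X=\Big\|\Big(\int_1^4|F(x,s)|^2ds\Big)^{1/2}\Big\|_{L^{3/2}_x},\qquad\mathcal N=A^{-1/6}\Lambda^{-(d-2)/3}.$$
In Step $i$, for $i=1,2,3$, we prove
$$\|U(f,g)\|_X\lessapprox\mathcal N\|f\|_{3/2}\|g\|_{3/2}\tag{3.2}$$
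when $\operatorname{diam}\operatorname{supp}f\le\delta_i$ and $\operatorname{diam}\operatorname{supp}g\le\delta_3$. By splitting the inputs, each conclusion extends to diameters $O(\delta_i)$ and $O(\delta_3)$.

### Step 1. Slicing and Cauchy–Schwarz

Choose $y_0\in\operatorname{supp}f$, and partition $[1,4]$ into intervals $I$ with $\delta_1/2\le|I|\le\delta_1$. For $s\in I$, only the shell
$$\operatorname{dist}(|z-y_0|^2,\ell_3I)\le c_0/A+O(\delta_1)$$
contributes to the $z$-integral. These shells have bounded overlap, and $\ell^{3/2}\subset\ell^2$. We may therefore restrict $s$ to one interval $I$, and $g$ to the corresponding shell. The values $|y-z|^2$, for $y\in\operatorname{supp}f$ and $z\in\operatorname{supp}g$, then lie in an interval $I^*$ of length $O(\delta_1)$. This interval is within $10c_0$ of $\ell_3s$ for all $s\in I$.

Normalize $f$ and $g$ in $L^{3/2}$. The part of $f$ where $|f|\notin[\Lambda^{-M},\Lambda^M]$ has $L^1$ norm $O(\Lambda^{-M/2})$, and likewise for $g$. Since the kernel is $O(\Lambda^3)$, these parts are negligible. Only $O(\log2\Lambda)$ dyadic level sets remain. It is therefore enough to prove
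$$\|U(f,g)\|_X\lessapprox\mathcal N(|F||G|)^{2/3}$$
when $|f|\le1_F$ and $|g|\le1_G$, where $F,G$ are subsets of the supports above.

Choose a smooth $\theta\ge0$, equal to $1$ on $[-c_0,c_0]$ and supported in $[-2c_0,2c_0]$. With $\theta_L=L\theta(L\,\cdot)$, set
$$a(x,s)=\int_F\theta_A(|x-y|^2-\ell_1s)\,dy,\qquad b(x,s)=\int_G\theta_B(|x-z|^2-\ell_2s)\,dz.$$
Cauchy–Schwarz in $y$ gives $|U|^2\lesssim aS_1$, where
$$S_1=\int_F|k_1(|x-y|^2-\ell_1s)|\,\Big|\int g(z)e^{i\gamma|y-z|^2}k_3(|y-z|^2-\ell_3s)k_2(|x-z|^2-\ell_2s)\,dz\Big|^2dy.$$
Integrate in $x$ using polar coordinates about $y$, and apply Lemma 1 with $o=y$ and $k=k_2$. The lemma applies because, by hypothesis 2, either $k_2$ is oscillating or $\delta_3\lesssim1/B$. We obtain
$$\iint S_1\,dx\,ds\lesssim B^{2-d}\int_F\int_G\int|k_3(|y-z|^2-\ell_3s)|\,ds\,dz\,dy\lesssim B^{2-d}|F||G|.$$
Slicing at $z$ instead, and using hypothesis 1, gives $|U|^2\lesssim bS_2$ with $\iint S_2\lesssim A^{2-d}|F||G|$. Thus
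$$|U|^2\lesssim W\cdot(B^{d-2}S_1+A^{d-2}S_2),\qquad W(x)=\sup_{s\in I}\min(B^{2-d}a,\,A^{2-d}b).$$
Hölder's inequality in $x$, with $4/3=1/3+1$, yields
$$\|U\|_X^2\lesssim\|W\|_3\,|F||G|.\tag{3.3}$$

To estimate $W$, put $\nu_0=\Lambda/B\sim1/\delta_1$, so that $\nu_0\le A$. Define $\Theta_\nu=\theta_A*\phi_\nu$ for dyadic $\nu<A$, and $\Theta_A=\theta_A$. The telescoping identity
$$\theta_A=\Theta_{\nu_0}+\sum_{\nu_0<\nu\le A}(\Theta_\nu-\Theta_{\nu/2})$$
gives $a=\sum_{\nu_0\le\nu\le A}a_\nu$. Here $a_\nu$ is defined by a $\nu$-bump, which is oscillating if $\nu>\nu_0$. In the same way $b=\sum b_\mu$ over $\min(B,\nu_0)\le\mu\le B$, with an oscillating bump whenever $\mu>\nu_0$. We claim that
$$\int\sup_{s\in I}\min\big(|a_\nu|^2|b_\mu|,\ |a_\nu||b_\mu|^2\big)\,dx\lesssim\delta_1^{d-1}|F||G|.\tag{3.4}$$

Suppose first that $\mu\le\nu$. Apply $\sup_I|h|\le|I|^{-1}\int_I|h|+\int_I|h'|$ to $h=a_\nu^2b_\mu$. This bounds the left side of (3.4) by $O(1)$ terms of the form
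$$\nu\int_I\int|\tilde a|^2|\tilde b|\,dx\,ds,\qquad\tilde a\in\{a_\nu,\nu^{-1}\partial_sa_\nu\},\quad\tilde b\in\{b_\mu,\mu^{-1}\partial_sb_\mu\}.$$
We have $|\tilde b|\le\int_G|k(|x-z|^2-\ell_2s)|\,dz$ for a $\mu$-bump $k$. Fix $z\in G$ and $s\in I$, and apply Lemma 1 with $o=z$, $h=1_F$, $m=1_{I^*}$ and $L=\nu$. When $\nu=\nu_0$, use the small-support alternative of the lemma. The result is
$$\int|\tilde a(x,s)|^2\,|k(|x-z|^2-\ell_2s)|\,dx\lesssim\nu^{2-d}\delta_1|F|.$$
After integration over $G\times I$, each term is $O(\nu^{3-d}\delta_1^2|F||G|)$. This proves (3.4) in this case, because $d\ge3$ and $\nu\gtrsim1/\delta_1$.

If $\mu>\nu$, the bump defining $b_\mu$ is oscillating. The same argument then applies to $a_\nu b_\mu^2$, with $o=y\in F$ and $h=1_G$. This completes the proof of (3.4).

Since $B\le A$,
$$\min(B^{2-d}|a_\nu|,A^{2-d}|b_\mu|)^3\le(AB^2)^{2-d}\min(|a_\nu|^2|b_\mu|,|a_\nu||b_\mu|^2).$$
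There are $O(\log^22\Lambda)$ pairs $(\nu,\mu)$, so
$$\|W\|_3^3\lessapprox(AB^2)^{2-d}(B/\Lambda)^{d-1}|F||G|=\Big(\frac{\Lambda}{AB}\Big)^{d-3}\mathcal N^6|F||G|.$$
Together with (3.3) and $\Lambda\le AB$, this proves (3.2) for diameter $\delta_1$.

### Step 2. Orthogonality in the second input

We may assume that the two supports are at distance $\sim1$, since otherwise $U=0$. After a rigid motion, $0\in\operatorname{supp}f$ and $z_0=|z_0|e_1\in\operatorname{supp}g$. Write $y=(y_1,y')$ and $z=(z_1,z')$. Partition $\{|y|\le\delta_2\}$ into tubes $\tau$ by requiring $y'$ to lie in a grid cube of diameter $\delta_1$ and centre $y'_\tau$. Put $f_\tau=f1_\tau$.

We first show that (3.2) holds for $f_\tau$ and any $g$ supported in $B(z_0,4\delta_3)$. Cut $\tau$ into pieces $Q$ of length $\delta_1$. Suppose that $U(f1_Q,g)(x,s)\ne0$. Since the angle at $y$ is bounded away from $\pi/2$ and $c_1$ is small, we have $|\partial_{y_1}|x-y|^2|\gtrsim1$ throughout $|y|\le\delta_2$. This is the only use of the angle hypothesis. The condition
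$$\big||x-y|^2-\ell_1s\big|\le c_0/A\lesssim\delta_1$$
therefore confines $y\in\tau$ to $O(1)$ pieces $Q$. So each $(x,s)$ receives contributions from $O(1)$ pieces, and
$$\|U(f_\tau,g)\|_X^{3/2}\lesssim\sum_Q\|U(f1_Q,g)\|_X^{3/2}.$$
Step 1 now gives (3.2) for $f_\tau$.

To sum over tubes, use the coordinates $(q,z')$, with $q=|z|^2$, near $z_0$. Then
$$|y-z|^2=q+|y|^2-2y_1\sqrt{q-|z'|^2}-2y'\cdot z'.$$
All $z'$-derivatives of this expression are $O(\delta_2)$. Put $\xi_\tau=2\gamma y'_\tau$. For $y\in\tau$ and $|z'|\le2\delta_3$, the phase $\gamma|y-z|^2+\xi_\tau\cdot z'$ has first $z'$-derivatives of size
$$O\big(|\gamma|(\delta_2\delta_3+\delta_1)\big)=O(\Lambda^\epsilon B),$$
and higher derivatives of size $O(|\gamma|\delta_2)=O(\Lambda^\epsilon B^2)$. Also $A\delta_2\le B$. Hence the kernel of $U$, including the Jacobian, equals $e^{-i\xi_\tau\cdot z'}$ times a function whose $z'$-derivatives of order $M$ are $O(\Lambda^3(\Lambda^\epsilon B)^M)$.

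Apply Lemma 2 in $z'$ with $L=\Lambda^{2\epsilon}B$. By part (a), $U(f_\tau,g-g^{\xi_\tau})$ is negligible. Since $c_1/L\le\delta_3$, the function $g^{\xi_\tau}$ is supported in $B(z_0,4\delta_3)$. The points $\xi_\tau$ are $\gtrsim\Lambda^{-\epsilon}B$-separated. Up to negligible errors, Hölder's inequality and part (b) give
$$\|U(f,g)\|_X\lessapprox\mathcal N\sum_\tau\|f_\tau\|_{3/2}\|g^{\xi_\tau}\|_{3/2}\lessapprox\mathcal N\|f\|_{3/2}\|g\|_{3/2}.$$

### Step 3. Orthogonality in the output

If $\delta_2=\delta_3$ or $B\ge\Lambda^{-\epsilon}A/2$, then $\delta_3\lessapprox\delta_2$ and Step 2 suffices. Assume therefore that $\delta_2=c_1B/A$ and $B<\Lambda^{-\epsilon}A/2$. Then $A^2>2\Lambda$, so $k_1$ is oscillating.

Cover $\operatorname{supp}f$ by grid cubes $R$ of diameter $\delta_2$ and centre $y_R$, and put $U_R=U(f1_R,g)$. By Step 2 it suffices to prove, up to a negligible error, that
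$$\Big\|\sum_RU_R\Big\|_X\lessapprox\Big(\sum_R\|U_R\|_X^{3/2}\Big)^{2/3}.\tag{3.5}$$

Use polar coordinates $x=y_R+\sqrt q\,\omega$, so that
$$|x-y|^2=q-2\sqrt q\,\omega\cdot(y-y_R)+|y-y_R|^2.$$
The function $U_R$ is supported in
$$\Omega_R=\{(x,s):|q-\ell_1s|\le c_0/A+C\delta_2\},$$
which has width $O(\delta_2)$ in $q$. Each $q$-derivative of its kernel costs $O(A)$, and each $\omega$-derivative costs $O(B)$.

Let $\Delta$ be the Laplacian on $S^{d-1}$, let $L=\Lambda^\epsilon B$, and define
$$H=I-(I-e^{\Delta/L^2})^M,\qquad\Psi=\phi_{\Lambda^\epsilon A}-\phi_{\Lambda^{-\epsilon}A}.$$
Let $\Pi_R$ be multiplication by $1_{\Omega_R}$, followed by $H$ in $\omega$ and convolution with $\Psi$ in $q$. Then $U_R-\Pi_RU_R$ is negligible, because each of the following is negligible:

* $(I-H)U_R$, since $\|(I-H)h\|_\infty\le L^{-2M}\|\Delta^Mh\|_\infty$.
* $U_R-\phi_{\Lambda^\epsilon A}*U_R$, by Taylor's formula.
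* $\phi_{\Lambda^{-\epsilon}A}*U_R$. Here write $k_1=A^{-M}\tilde k^{(M)}$ and integrate by parts $M$ times in $q$. We have $\partial_q|x-y|^2=1+O(\delta_2)$, and derivatives of the other factors cost $O(\Lambda^{-\epsilon}A)$.

Consider the linear map $(F_R)_R\mapsto\sum_R\Pi_RF_R$. By Minkowski's inequality, it has norm $O(1)$ from $\ell^1(L^1_xL^2_s)$ to $L^1_xL^2_s$. We show that it has norm $\lessapprox1$ from $\ell^2(L^2_xL^2_s)$ to $L^2_xL^2_s$. Interpolation then gives (3.5).

Fix $s$. Each $\Pi_R$ is bounded on $L^2_x$, so it suffices to show that $\langle\Pi_RF_R,\Pi_{R'}F_{R'}\rangle$ is negligible when
$$D=|y_R-y_{R'}|\ge C'\Lambda^{3\epsilon}\delta_2,$$
where $C'$ is a large constant. We can write
$$\Pi_RF_R=\int\Psi(q-\rho)h_\rho(\omega)\,d\rho,\qquad\int\|h_\rho\|_{C^n}\,d\rho\lesssim L^{n+d}\|F_R\|_2.$$
The bound follows from the spectral theorem and Sobolev embedding, since $H$ is a linear combination of $e^{j\Delta/L^2}$ for $1\le j\le M$. There is a similar formula for $R'$.

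Put $q'=|x-y_{R'}|^2$ and $w=(x-y_{R'})\cdot(y_R-y_{R'})/D$. Then
$$q=q'-2Dw+D^2.$$
On the common support we have $|q-q'|\lesssim\Lambda^\epsilon\delta_2$, so $|w|$ is small. Thus $q'$, $w$ and the angular variable about the line $y_Ry_{R'}$ form a uniformly smooth coordinate system there.

Write $\Psi=\Xi^{(M)}$, where $\Xi$ is supported in the same interval as $\Psi$ and $|\Xi|\lesssim(\Lambda^\epsilon/A)^{M-1}$. Integrate by parts $M$ times in $w$, keeping $q'$ fixed. No derivative falls on the factor $\Psi(q'-\rho')$. The inner product is therefore bounded by a constant times
$$\Lambda^{C(d)}\Big(\frac{\Lambda^\epsilon L}{AD}\Big)^M\|F_R\|_2\|F_{R'}\|_2\lesssim\Lambda^{C(d)-\epsilon M}\|F_R\|_2\|F_{R'}\|_2.$$
This proves (3.5).

### Step 4. Removing the localization

Suppose first that both supports have diameter $O(\delta_3)$. Then $s$ is confined to an interval of length $O(\delta_3)$. By (2.1), $x$ is confined to a set of measure $O(\delta_3^2)$. Moreover,
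$$\sup_s|U|\lesssim A^{1/2}\big(\|U\|_{L^2_s}+\|A^{-1}\partial_sU\|_{L^2_s}\big),$$
and $A^{-1}\partial_sU$ is a sum of three operators satisfying the same hypotheses as $U$. Hölder's inequality and Step 3 give (3.1) for such inputs, since
$$\delta_3^{2/3}A^{1/2}\mathcal N\sim A\Lambda^{-d/3}.$$

For general inputs, decompose $f=\sum f_P$ and $g=\sum g_{P'}$ over grid cubes of diameter $\delta_3$, with centres $y_P$ and $z_{P'}$. Put $\xi=2\gamma(z_{P'}-y_P)$. Within distance $O(\delta_3)$ of $P\times P'$, the quadratic phase $\gamma|y-z|^2+\xi\cdot(y-z)$ has gradient $O(\Lambda^\epsilon A)$ and Hessian $O(\Lambda^\epsilon A^2)$. Derivatives of the bumps cost $O(A)$.

By Lemma 2(a) with $L=\Lambda^{2\epsilon}A$, we may replace $(f_P,g_{P'})$ by $(f_P^\xi,g_{P'}^{-\xi})$ with negligible error. The supports still have diameter $O(\delta_3)$. Let $\alpha_{PP'}$ and $\beta_{PP'}$ be the $L^{3/2}$ norms of these two functions. Lemma 2(b) gives
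$$\|\alpha_{PP'}\|_{\ell^3_{P'}}\lessapprox\|f_P\|_{3/2},\qquad\|\beta_{PP'}\|_{\ell^3_P}\lessapprox\|g_{P'}\|_{3/2}.$$
By the inequalities of Hölder and Minkowski,
$$\sum_{P,P'}\alpha_{PP'}\beta_{PP'}\le\|\alpha\|_{\ell^{3/2}_P(\ell^3_{P'})}\|\beta\|_{\ell^3_P(\ell^{3/2}_{P'})}\le\|\alpha\|_{\ell^{3/2}_P(\ell^3_{P'})}\|\beta\|_{\ell^{3/2}_{P'}(\ell^3_P)}\lessapprox\|f\|_{3/2}\|g\|_{3/2}.$$
This proves Proposition 3. $\square$

## 4. Radii between 1 and 2

For dyadic $\Lambda\geq2$, let $D_\Lambda=[\phi_\Lambda,\phi_\Lambda,\phi_\Lambda]-[\phi_{\Lambda/2},\phi_{\Lambda/2},\phi_{\Lambda/2}]$. Then
$$D_\Lambda=[\phi_\Lambda,\phi_\Lambda,\psi_\Lambda]+[\psi_\Lambda,\phi_\Lambda,\phi_{\Lambda/2}]+[\phi_{\Lambda/2},\psi_\Lambda,\phi_{\Lambda/2}].\tag{4.1}$$
Let $N_p(\Lambda)$ be the best constant in
$$\big\|\sup_s|D_\Lambda(f,g)|\big\|_1\le N_p(\Lambda)\|f\|_p\|g\|_p.$$

**Lemma 4.** *With $\eta_0=1/(8d+16)$,*
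$$N_1(\Lambda)\lesssim\Lambda,\qquad N_{3/2}(\Lambda)\lessapprox\Lambda^{1-d/3},\qquad N_\infty(\Lambda)\lesssim\Lambda^{-\eta_0}.$$

*Proof.* **The bound for $N_1$.** The kernel is $O(\Lambda^3)$. For fixed $y,z$, it confines $s$ to an interval of length $O(1/\Lambda)$. By (2.1), it then confines $x$ to a set of measure $O(\Lambda^{-2})$.

**The bound for $N_{3/2}$.** Choose a dyadic $A_0$ with $\Lambda\le A_0^2\le2\Lambda$. In the first term of (4.1), write
$$\phi_\Lambda\otimes\phi_\Lambda=\phi_{A_0}\otimes\phi_{A_0}+\sum_{A_0<A\le\Lambda}(\psi_A\otimes\phi_A+\phi_{A/2}\otimes\psi_A).$$
In the sum, expand further using
$$\phi_{A'}=\phi_{\Lambda/A}+\sum_{\Lambda/A<B\le A'}\psi_B,\qquad A'\in\{A,A/2\}.\tag{4.2}$$
We obtain $O(\log^2\Lambda)$ pairs $(k_1,k_2)$. Each satisfies the hypotheses of Proposition 3, after interchanging $(f,u)$ and $(g,v)$ if necessary.

Choose a smooth $\chi$ supported in $[-c_0,c_0]$ and equal to $1$ on $[-c_0/2,c_0/2]$. A Fourier series of period $2\pi/A$ gives
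$$\psi_\Lambda(\rho)=\sum_{\gamma\in A\mathbb Z}c_\gamma e^{i\gamma\rho}A\chi(A\rho),\qquad|c_\gamma|\lesssim\min\Big(\frac{|\gamma|}\Lambda,\frac\Lambda{|\gamma|}\Big)^M.$$
The terms with $|\gamma|\notin[\Lambda^{1-\epsilon},\Lambda^{1+\epsilon}]$ have negligible sum. Proposition 3 applies to the others, because the factor $e^{-i\gamma\ell_3s}$ has modulus one. Since $\sum|c_\gamma|\lesssim\Lambda/A$, the total is $\lessapprox\Lambda^{1-d/3}$.

For the other two terms of (4.1), use (4.2) with $A=\Lambda$. Then apply Proposition 3 with $\gamma=\Lambda$ and $k_3(\rho)=e^{-i\Lambda\rho}\phi_{\Lambda/2}(\rho)$.

**The bound for $N_\infty$.** Let $|f|,|g|\le1$. For any bumps $k_1,k_2$, Lemma 1 with $o=x$ gives
$$|[k_1,k_2,\psi_L](f,g)|\lesssim L^{-(d-2)/2}\le L^{-1/2}.$$
This handles the first term of (4.1). Let $L$ be the largest dyadic number with $L^{d+2}\le\Lambda^{1/4}$. The same estimate lets us replace the third bump in the other two terms by $\phi_L$, with error $O(L^{-1/2})=O(\Lambda^{-\eta_0})$.

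By symmetry it remains to treat $V=[\psi_\Lambda,k,\phi_L]$, where $k$ is a $\Lambda$-bump. Fourier inversion gives
$$\phi_L(|y-z|^2-\ell_3s)=\int e^{i\xi\cdot(y-z)}m_s(\xi)\,d\xi,\qquad\|m_s\|_1\lesssim L^{d+2}.$$
This expresses $V(f,g)$ as a superposition of products of two convolutions. Convolution with $k(|\cdot|^2-\ell_2s)$ is bounded on $L^\infty$. The Fourier transform of spherical measure and its derivatives are $O((1+|\xi|)^{-(d-1)/2})$. Using the vanishing moments, the Fourier transform of $\psi_\Lambda(|\cdot|^2-\ell_1s)$ is therefore bounded by a constant times
$$(1+|\xi|)^{-(d-1)/2}\min\{1,(1+|\xi|)/\Lambda\}^M\le\Lambda^{-(d-1)/2}.$$
Hence $\|V(\cdot,s)\|_2\lesssim L^{d+2}\Lambda^{-(d-1)/2}$. The same bound holds for $\Lambda^{-1}\partial_sV$. Sobolev embedding in $s$ gives
$$\big\|\sup_s|V|\big\|_2\lesssim L^{d+2}\Lambda^{-(d-2)/2}\le\Lambda^{-1/4}.$$
The $x$-support is bounded, so the $L^1$ estimate follows. $\square$

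For $l\in\mathbb Z$, let $\mathcal T_l(f,g)$ be the supremum of $|T_t(f,g)|$ over rational $t\in[2^l,2^{l+1}]$.

**Proposition 5.** *For $p_d<p<\infty$ there is $\eta>0$ with the following property. If $j\geq0$ and one of $f,g$ has integral zero on every dyadic cube of side $2^{-j}$, then*
$$\|\mathcal T_0(f,g)\|_1\lesssim2^{-\eta j}\|f\|_p\|g\|_p.$$

*Proof.* Linearize the supremum defining $N_p$ and use bilinear Riesz–Thorin interpolation. Combining the first two bounds of Lemma 4 with weights $1-3/d$ and $3/d$ gives
$$N_{p_d}(\Lambda)\lessapprox\Lambda^{1-3/d}\,\Lambda^{(3/d)(1-d/3)}=1.$$
Now interpolate with the third bound. Since $\eta_0$ does not depend on $\epsilon$, we can choose $\epsilon$ so small that $N_p(\Lambda)\lesssim\Lambda^{-\eta_1}$ for some $\eta_1>0$.

Under the map $(y,z)\mapsto(|y|^2,|z|^2,|y-z|^2)$, Lebesgue measure pushes forward to a smooth positive density on nondegenerate triangles. Since $d\ge3$, the fibres are $SO(d)$-orbits. By continuity of translation in $L^2$, for each $s$ we therefore have
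$$[\phi_\Lambda,\phi_\Lambda,\phi_\Lambda](f,g)(\cdot,s)\longrightarrow c(s)\,T_{\sqrt s}(f,g)\quad\text{in }L^1,\qquad c(s)\sim1.$$
Consequently, for every dyadic $\Lambda_0\ge1$ and almost everywhere,
$$\mathcal T_0(f,g)\lesssim\sup_s|[\phi_{\Lambda_0},\phi_{\Lambda_0},\phi_{\Lambda_0}](f,g)|+\sum_{\Lambda>\Lambda_0}\sup_s|D_\Lambda(f,g)|.$$
The kernel of the first term has gradient $O(\Lambda_0^4)$. The cancellation hypothesis gives
$$\|\mathcal T_0(f,g)\|_1\lesssim(\Lambda_0^42^{-j}+\Lambda_0^{-\eta_1})\|f\|_p\|g\|_p.$$
Take $\Lambda_0\sim2^{j/5}$. $\square$

## 5. Proof of the Theorem

**Sufficiency.** If either exponent is infinite, the result follows from Stein's theorem. Let $p_d<p_1,p_2<\infty$, and fix $p$ with $p_d<p<\min(p_1,p_2,2)$.

It suffices to treat nonnegative $f,g\in C_c(\mathbb R^d)$. The general case then follows by monotone convergence and majorization by lower semicontinuous functions. For continuous inputs, $\mathcal T=\sup_l\mathcal T_l$.

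Write $\langle h\rangle_Q=(|Q|^{-1}\int_Q|h|^p)^{1/p}$, and let $\mathcal M_ph(x)$ be the supremum of $\langle h\rangle_Q$ over dyadic cubes containing $x$. Put $h^*=\mathcal Sh+\mathcal M_ph$. We claim that, for a sufficiently large constant $C$,
$$|\{\mathcal T(f,g)>C\}|\lesssim|\{f^*>1\}|+|\{g^*>1\}|.\tag{5.1}$$

Perform the Calderón–Zygmund decomposition on the maximal dyadic cubes $Q$ of $\Omega_f=\{\mathcal M_pf>1\}$. This gives $f=f_0+b$ with $0\le f_0\lesssim1$ and $b=\sum_Qb_Q$, where
$$\operatorname{supp}b_Q\subset Q,\qquad\int b_Q=0,\qquad\|b_Q\|_p^p\lesssim|Q|.$$
Let $b_m$ be the sum of those $b_Q$ for which $Q$ has side $2^m$. Decompose $g=g_0+\beta$ and $\beta=\sum_m\beta_m$ in the same way.

The identity
$$T_t(f,g)=T_t(f_0,g)+T_t(f,g_0)-T_t(f_0,g_0)+T_t(b,\beta)$$
gives
$$\mathcal T(f,g)\lesssim1+\mathcal Sf+\mathcal Sg+\sup_l\mathcal T_l(b,\beta).$$
Let $\Omega$ be the union of sufficiently large fixed dilates of all the selected cubes, so that $|\Omega|\lesssim|\Omega_f|+|\Omega_g|$. Outside $\Omega$, cubes of side at least $2^l$ do not contribute to $\mathcal T_l(b,\beta)$. Hence, outside $\Omega$,
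$$\mathcal T_l(b,\beta)\le\sum_{j,k\ge1}\mathcal T_l(b_{l-j},\beta_{l-k}).$$

For a dyadic cube $J$ of side $2^l$, let $J^*$ be the union of the dyadic cubes of the same size within distance $2^{l+1}(|u|+|v|)$ of $J$. Rescaling Proposition 5 gives
$$\int_J\mathcal T_l(b_{l-j},\beta_{l-k})\lesssim2^{-\eta\max(j,k)}|J|\,\langle b_{l-j}\rangle_{J^*}\langle\beta_{l-k}\rangle_{J^*}.$$
Both averages are $O(1)$. Since $p\le2$, their product is $O(\langle b_{l-j}\rangle_{J^*}^p+\langle\beta_{l-k}\rangle_{J^*}^p)$. Summing over $J$ and $l$, and then over $j$ and $k$, we obtain
$$\int_{\Omega^c}\sup_l\mathcal T_l(b,\beta)\lesssim\|b\|_p^p+\|\beta\|_p^p\lesssim|\Omega_f|+|\Omega_g|.$$
Chebyshev's inequality now proves (5.1).

Normalize $\|f\|_{p_1}=\|g\|_{p_2}=1$. Applying (5.1) to $\lambda^{-r/p_1}f$ and $\lambda^{-r/p_2}g$ gives
$$|\{\mathcal T(f,g)>C\lambda\}|\lesssim|\{f^*>\lambda^{r/p_1}\}|+|\{g^*>\lambda^{r/p_2}\}|.$$
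Integrating against $\lambda^{r-1}d\lambda$, and using the Stein and Hardy–Littlewood theorems, we conclude that
$$\|\mathcal T(f,g)\|_r^r\lesssim\|f^*\|_{p_1}^{p_1}+\|g^*\|_{p_2}^{p_2}\lesssim1.$$

**Necessity.** This is known from [PS1, CLM], and we recall the argument. Scaling forces $1/r=1/p_1+1/p_2$. Stein's example
$$f(y)=|y|^{1-d}\big(\log(1/|y|)\big)^{-1}1_{|y|<1/2}$$
belongs to $L^{p_1}$ for $p_1\le p_d$. Let $g$ be the indicator of a sufficiently large ball centred at the origin. Choosing $t=|x|/|u|$ gives $\mathcal T(f,g)(x)=\infty$ for $1<|x|<2$. The condition on $p_2$ follows by symmetry. $\square$

## References

[BCSS] A. Bhojak, S. S. Choudhary, S. Shrivastava, K. Shuin, *Sharp endpoint $L^p$-estimates for bilinear spherical maximal functions*, arXiv:2310.00425.

[BFO] T. Borges, B. Foster, Y. Ou, *Sobolev smoothing estimates for bilinear maximal operators with fractal dilation sets*, arXiv:2311.17288.

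[CLM] B. Cook, N. Lyall, Á. Magyar, *Multilinear maximal operators associated to simplices*, arXiv:2006.15723.

[IPP] A. Iosevich, E. A. Palsson, M.-Q. Pham, *Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator*, arXiv:2610.42061.

[JL] E. Jeong, S. Lee, *Maximal estimates for the bilinear spherical averages and the bilinear Bochner–Riesz operators*, J. Funct. Anal. 279 (2020), 108629.

[PS1] E. A. Palsson, S. R. Sovine, *The triangle averaging operator*, arXiv:1910.01282.

[PS2] E. A. Palsson, S. R. Sovine, *Sparse bounds for maximal triangle and bilinear spherical averaging operators*, arXiv:2110.08928.

[St] E. M. Stein, *Maximal functions. I. Spherical means*, Proc. Nat. Acad. Sci. USA 73 (1976), 2174–2175.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
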